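\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cN}{\mathcal N}

\title[Large Riemann solutions for the Navier-Stokes-Poisson system]{Long-Time Behavior towards Riemann Solutions of Arbitrary Strength for the Navier-Stokes-Poisson System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the one-dimensional Navier-Stokes-Poisson (NSP) system for a monatomic plasma, in which ions and electrons have adiabatic exponent $5/3$ and the viscosity is bounded below and grows at high density. We prove that every $H^1$ solution converges, in the variable $x/t$, to the vacuum-free Riemann solution of the quasi-neutral Euler equations determined by its end states. The strength of the waves, the size of the perturbation and the Debye length are all arbitrary, and no pointwise bound on the solution is assumed. We also prove that Riemann solutions are stable up to shifts, under large perturbations, in the joint inviscid and quasi-neutral limit with any bounded ratio of Debye length to viscosity. The proof is a form of the method of $a$-contraction that uses no shock profile, so it applies when the shock layers oscillate and whether or not they are stable.
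\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Navier-Stokes-Poisson system}
We consider a monatomic plasma made of viscous ions and massless electrons. In Lagrangian mass coordinates it is governed by
\begin{equation}\label{NSP}
\begin{aligned}
&v_t-u_x=0,\\
&u_t+p_i(v)_x=\Big(\frac{\nu\mu(\rho)u_x}{v}\Big)_x-\frac{\phi_x}{v},\\
&-\lambda^2\Big(\frac{\phi_x}{v}\Big)_x=1-vn,\qquad \phi=\Pi'(n),
\end{aligned}
\end{equation}
for $t>0$ and $x\in\R$. The ions have specific volume $v=1/\rho$, velocity $u$ and pressure $p_i=K_i\rho^{5/3}$. The electrons have density $n$, pressure $p_e(n)=K_en^{5/3}$ and internal energy $\Pi(n)=\frac32K_en^{5/3}$. The relation between $n$ and the potential $\phi$ is the adiabatic, or Thomas-Fermi, counterpart of the Boltzmann relation. The constants $K_i$, $K_e$, $\nu$ and the Debye length $\lambda$ are positive, and we choose the unit of time so that $K_i+K_e=1/15$. The function $\mu$ is smooth and satisfies
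\begin{equation}\label{mu}
C^{-1}(1+\rho^\alpha)\le\mu(\rho)\le C(1+\rho^\alpha)\qquad\text{for some }\alpha\ge 7/3 .
\end{equation}
In particular, $\mu$ may be constant on any bounded range of densities.

We write $U=(v,u)$. Given end states $U_\pm$ with $v_\pm>0$, we require $n\to1/v_\pm$ as $x\to\pm\infty$ and take initial data with
\begin{equation}\label{ic}
U_0-U_\pm\in L^2(\R_\pm),\qquad U_0'\in L^2(\R),\qquad \inf v_0>0 .
\end{equation}

The Eulerian coordinate $y(t,x)$ is defined by $y_x=v$, $y_t=u$, $y(0,0)=0$. We write $\partial=\rho\partial_x=\partial_y$, so that $dx=\rho\,dy$ at fixed time. By the Poisson equation, the function $P:=p_e(n)-\frac{\lambda^2}2(\partial\phi)^2$ satisfies $P_x=\partial\phi$. Hence the momentum equation has the divergence form
\begin{equation}\label{div}
u_t+p(v)_x=S_x,\qquad p(v):=\tfrac1{15}v^{-5/3},\qquad S:=\nu\mu\,\partial u+W,\qquad W:=p_e(\rho)-P .
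\end{equation}

\subsection{Riemann solutions and relative energy}
For $\nu=\lambda=0$ we obtain the quasi-neutral Euler equations
\begin{equation}\label{Euler}
v_t-u_x=0,\qquad u_t+p(v)_x=0 .
\end{equation}
Put $c=\rho^{1/3}$, $e(v)=c^2/10$ and $E=u^2/2+e(v)$. Then $p=c^5/15=-e'$, and $u\pm c$ are the Riemann invariants. We assume throughout that
\begin{equation}\label{novac}
u_+-u_-<c_-+c_+ .
\end{equation}
This is the condition for the entropy solution $U^R(t,x)$ of \eqref{Euler} with step data $U^R_0=U_\pm$ on $\R_\pm$ to be free of vacuum. That solution depends only on $x/t$. It consists of a $1$-wave in $x<0$ and a $2$-wave in $x>0$, separated by a constant state $U_m$, and each wave is a shock or a (possibly trivial) rarefaction. For $\mathbf X=(X_-,X_+)$ with $X_-\le0\le X_+$, let $U^R_{\mathbf X}(t)$ be $U^R(t)$ with its $1$-shock moved to $X_-$ and its $2$-shock moved to $X_+$, whenever these shocks are present.

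For a scalar function $h$ we write $h(z|\bar z)=h(z)-h(\bar z)-h'(\bar z)(z-\bar z)$. The relative energy and its flux are
\[
\eta(U|\bar U)=\tfrac12(u-\bar u)^2+e(v|\bar v),\qquad q(U|\bar U)=(p(v)-p(\bar v))(u-\bar u).
\]
The departure from neutrality is measured by
\begin{equation}\label{fdef}
f:=v\Big(\Pi(\rho|n)+\frac{\lambda^2}2(\partial\phi)^2\Big)\ge0,\qquad F(t):=\int_\R f\,dx .
\end{equation}

The usual approach to a shock of speed $\sigma$ compares the solution with a monotone traveling wave. This is impossible in general. The spatial eigenvalues $\kappa$ of the traveling wave equation at $U_m$ solve
\[
\sigma^2+\nu\mu\rho\,\sigma\kappa=15|p'|\Big(K_i+\frac{K_e}{1-\lambda^2\rho^2\Pi''(\rho)\kappa^2}\Big).
\]
If $\sigma^2>|p_i'(v_m)|$ and $\lambda/\nu$ is large, the roots that govern the approach to $U_m$ are not real, so any profile oscillates.

\subsection{Literature}
For the barotropic Navier-Stokes equations, the stability of viscous shocks goes back to Matsumura and Nishihara \cite{MN}. Kang and Vasseur treated large perturbations of weak shocks by the method of $a$-contraction with shifts, and deduced the stability of Euler shocks among inviscid limits \cite{KV21,KVinv}. Mei and Yuan \cite{MY} recently reached shocks of arbitrary strength, for power-law viscosities, by minimizing a weighted relative entropy over deformations of the monotone profile.

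For the isothermal NSP system with Boltzmann electrons, Duan, Liu and Zhang \cite{DLZ} constructed weak monotone profiles and proved their stability under a zero mass condition. Kang, Kwon and Shim \cite{KKS}, whose paper is our starting point, removed that condition. Composite waves were treated by Shim \cite{Sh} and, for the non-isentropic system, by Bian, Shi and Xie \cite{BSX}. Guo, Song and Wang \cite{GSW} allowed large perturbations. In all these works the shock is weak. For other viscous-dispersive models, see Eun, Kang and Kim \cite{EKK} on the Navier-Stokes-Korteweg system, and Chen, Eun, Kang and Shen \cite{CEKS} on oscillatory KdV-Burgers shocks in a bounded range of dispersion.

Compensated compactness applies to large data. In the finite-energy framework of LeFloch and Westdickenberg \cite{LW}, it gives subsequential limits of viscous flows (Chen and Perepelitsa \cite{CP}) and of viscous-capillary flows (Germain and LeFloch \cite{GL}). It does not identify the limit once shocks are present. The relative entropy theory of inviscid shocks \cite{DiP,LV,KV16} is formulated for bounded solutions with strong traces, and the energy inequality alone does not give uniqueness \cite{Kr,CI}. Traces of bounded solutions were obtained by Golding \cite{Go} for the exponent $3$; see Talamini \cite{Ta} for $2\times2$ systems. No uniform pointwise bound is known for \eqref{NSP} with large data.

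\subsection{Main results}

\begin{theorem}\label{Main}
Let $\nu,\lambda>0$ be arbitrary, and assume \eqref{mu}, \eqref{ic} and \eqref{novac}. Then \eqref{NSP} has a unique global solution such that $U-U_0\in C([0,T];H^1)$, $u_x\in L^2(0,T;H^1)$ and $\inf_{[0,T]\times\R}v>0$ for every $T$. It satisfies
\begin{equation}\label{behavior}
\lim_{t\to\infty}\frac1t\Big(\int_\R\eta\big(U(t,x)\,|\,U^R(t,x)\big)\,dx+F(t)\Big)=0 .
\end{equation}
In particular, $U(t,t\,\cdot)\to U^R(1,\cdot)$ in $L^1_{\rm loc}(\R)$ as $t\to\infty$.
\end{theorem}

As in Chen and Frid \cite{CF}, we deduce this by scaling from a statement about a singular limit.

\begin{theorem}\label{Limit}
Assume \eqref{mu} and \eqref{novac}. Let $U^\nu$ solve \eqref{NSP}, \eqref{ic} along a sequence $\nu\to0$ with $\lambda/\nu$ bounded. Suppose that $v_0^\nu$ and $1/v^\nu_0$ are uniformly bounded, that $\nu\|\partial_xv_0^\nu\|_{L^2}\to0$, and that
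\[
\mathcal E_0:=\limsup_{\nu\to0}\int_\R\eta(U_0^\nu|U_0^R)\,dx<\infty .
\]
There is a constant $C_*$, depending only on $U_\pm$, such that for every $T>0$
\begin{equation}\label{stab}
\limsup_{\nu\to0}\frac1T\int_0^T\inf_{\mathbf X}\int_\R\eta\big(U^\nu(t)\,|\,U^R_{\mathbf X}(t)\big)\,dx\,dt\le C_*\mathcal E_0 .
\end{equation}
If $\mathcal E_0=0$, then $\int_\R\eta(U^\nu(t)|U^R(t))\,dx+F^\nu(t)\to0$ for every $t>0$.
\end{theorem}

\begin{remark}
Whatever happens inside the shock layers, Theorem \ref{Main} shows that the shocks travel at the Rankine-Hugoniot speeds and leave behind the classical state $U_m$. The energy that they radiate up to time $t$ is $o(t)$.
\end{remark}

\begin{remark}
Theorem \ref{Main} does not contain the theorem of \cite{KKS}. It does not assert convergence to a profile, and the isothermal system with Boltzmann electrons is not covered: the proof uses the exponent $5/3$, above all in Lemma \ref{pos}. For constant viscosity we obtain \eqref{behavior} only for solutions whose density stays bounded above, since these also solve \eqref{NSP} with a viscosity satisfying \eqref{mu}. The growth in \eqref{mu} plays the role of the tame capillarity condition of \cite{GL}.
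\end{remark}

\textit{Plan of the paper}: Section 2 states the a priori estimate and derives the theorems from it. Section 3 contains the elliptic and energy estimates, and Section 4 an interaction estimate. Section 5 describes the limit near the shift, and Section 6 proves the a priori estimate. Two arguments are deferred to the appendices.

\section{A priori estimate and proof of the main theorems}

We fix $T$ and a sequence as in Theorem \ref{Limit}, with $\nu\le1$, and usually drop the superscript $\nu$. Constants $C$, and those implied by $\lesssim$ and $O(\cdot)$, are independent of $\nu$. Define
\begin{equation}\label{Ddef}
\fd:=\nu\mu\big((\partial u)^2+(\partial c)^2\big)+\frac{W^2}\nu,\qquad D(t):=\int_\R\fd\,dy,\qquad \Xi:=\lambda^2\phi_t\,\partial\phi,
\end{equation}
and note that $S^2\lesssim\nu\mu\fd$.

\subsection{Global existence}
\begin{proposition}\label{bounds}
The solutions are global. For $t\le T$ they satisfy $1+|x|\lesssim1+|y|\lesssim1+|x|$ and
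\begin{gather}
\int_\R\eta(U|U^R_0)\,dx+F(t)+\nu\sup_xc^{3\alpha+1}+\int_0^TD\,dt\le C,\label{energy}\\
\sup_{X\in\R}\int_0^T\!\!\int_X^{X+1}\big(pE+|u|^3\big)\,dx\,dt\le C .\label{high}
\end{gather}
Moreover, as $\nu\to0$,
\begin{equation}\label{vanish}
\sup\nu\mu+F(0)+\int_0^TF\,dt+\sup_{X\in\R}\int_0^T\!\!\int_X^{X+1}\big(|S|(1+|u|)+|\Xi|\big)\,dx\,dt\to0 .
\end{equation}
\end{proposition}

This is proved in Sections 3 and 4. Since $p(|u|+c)\lesssim(pE)^{6/7}$, the fluxes $p$ and $pu$ are bounded in $L^{7/6}$ on unit strips. After passing to a subsequence, $F(t)\to0$ for almost every $t$. We call $t$ \emph{regular} if $F(\theta t)\to0$ for every rational $\theta\in[0,1]$. Almost every $t$ is regular.

We will use two identities. Write $f=v\Pi(1/v)+vp_e(n)-\phi+\lambda^2\phi_x^2/(2v)$ as a function of $(v,\phi,\phi_x)$. Its partial derivatives are $-W$, $vn-1$ and $\lambda^2\partial\phi$. The Poisson equation therefore gives
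\begin{equation}\label{field}
Wu_x=-f_t+\Xi_x .
\end{equation}
Next, if $\bar U$ is a Lipschitz solution of \eqref{Euler}, then by \eqref{div}
\begin{equation}\label{rel}
\eta(U|\bar U)_t+\big(q(U|\bar U)-S(u-\bar u)\big)_x=-S(u-\bar u)_x-\bar u_x\,p(v|\bar v).
\end{equation}

\subsection{Construction of shift}
Fix $\varepsilon>0$ and put $x_0=\varepsilon|p'(v_m)|^{1/2}$. Let $\zeta$ be a smooth nondecreasing function with $\zeta=0$ for $x\le-x_0$ and $\zeta=1$ for $x\ge x_0$. For a small weight $a>0$, set
\[
\Phi(t):=a\int_0^t\!\!\int_\R\zeta'\big(q(U|U_m)-S(u-u_m)\big)\,dx\,dt' .
\]
Suppose that the $2$-wave is a shock. Write $\eta_m,q_m$ and $\eta_+,q_+$ for the relative quantities with respect to $U_m$ and $U_+$, and put
\[
g:=a\eta_m-\eta_+,\qquad \fq:=q_+-aq_m,\qquad \cP:=\{U:g(U)\ge0\}.
\]
Our weighted relative functional is
\begin{equation}\label{Hdef}
H(t,X):=\int_\R\big(a\zeta\,\eta_m(U)-\mathbf 1_{x>X}\,g(U)\big)\,dx-\Phi(t).
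\end{equation}
For $X\ge x_0$ the integrand is $a\zeta\eta_m$ to the left of $X$ and $\eta_+$ to the right. The weight $a$ and a speed $s>0$ are chosen in Lemma \ref{alg}, and depend only on $U_\pm$.

The shift is defined by successive minimization. Given a step $\tau>0$, put $t_j=j\tau$, $X_0=x_0$ and $Y_j=y(t_j,X_j)$. Let $X_{j+1}$ minimize $H(t_{j+1},\cdot)$ over the half-line
\begin{equation}\label{adm}
\big\{X:\ X\ge X_j+s\tau,\quad y(t_{j+1},X)\ge Y_j+(u_+-1)\tau\big\}.
\end{equation}
A minimizer exists, because \eqref{energy} and $\eta_m+\eta_+\gtrsim1$ give
\begin{equation}\label{coer}
H(t,X)\ge X/C-C\qquad(X\ge x_0).
\end{equation}

\subsection{A priori estimate}
\begin{proposition}\label{Apriori}
Suppose that the $2$-wave is a shock. For every regular $t\le T$,
\[
\limsup_{\nu\to0}\Big(\min_{X\ge x_0+st}H(t,X)-H(0,x_0)\Big)\le0 .
\]
\end{proposition}

\subsection{Proof of Theorems \ref{Main} and \ref{Limit}}
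It suffices to argue along a subsequence of an arbitrary subsequence. Let $\bar U(t)$ be $U^R(t+\varepsilon)$ with each shock removed, that is, with the state ahead of it replaced by $U_m$. This is a Lipschitz solution of \eqref{Euler} with $\bar u_x\ge0$, and $\bar U=U_m$ for $|x|\le x_0$.

If the $2$-wave is a rarefaction, replace \eqref{Hdef} by $H(t)=a\int\zeta\,\eta(U|\bar U)\,dx-\Phi(t)$. By \eqref{field} and \eqref{rel},
\[
\frac d{dt}\Big(H-a\int\zeta f\,dx\Big)\le a\int\big(\zeta S\bar u_x+\zeta'\Xi\big)\,dx .
\]
So $\limsup(H(t)-H(0))\le0$ at regular times, by \eqref{vanish}.

The reflection $(x,u)\mapsto(-x,-u)$ gives the corresponding statements for the $1$-wave, with $1-\zeta$ in place of $\zeta$ and hence $-\Phi$ in place of $\Phi$. We use the same $a$ on both sides and add, so that $\Phi$ cancels. The weights lie between $a$ and $1$. For $U',U''$ in a compact set of states,
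\[
\eta(U|U')\le C\eta(U|U'')+C|U'-U''|^2 .
\]
Letting $\varepsilon\to0$, we find $s_0>0$ and $C_*$, depending only on $U_\pm$, such that at regular times
\begin{equation}\label{ae}
\limsup_{\nu\to0}\ \inf_{\pm X_\pm\ge s_0t}\int_\R\eta\big(U(t)|U^R_{\mathbf X}(t)\big)\,dx\le C_*\mathcal E_0 .
\end{equation}
The infimum is bounded by \eqref{energy}, so Fatou's lemma gives \eqref{stab}. The case $\mathcal E_0=0$ is completed in Appendix B.

Now let $U$ be as in Theorem \ref{Main}. The function $U(t/\epsilon,x/\epsilon)$ solves \eqref{NSP} with parameters $\epsilon\nu$ and $\epsilon\lambda$. As $\epsilon\to0$, it satisfies the hypotheses of Theorem \ref{Limit} with $\mathcal E_0=0$. Global existence follows from Proposition \ref{bounds}, and the last assertion of Theorem \ref{Limit} at $t=1$ is \eqref{behavior}. \qed

\subsection{Main ideas for the proof of Proposition \ref{Apriori}}
Following \cite{DiP,KV16}, $H$ decreases along a front if the front dissipates as much energy as a shock of the same speed. We obtain this amount of dissipation from the flow on the two sides of the layer. There are two difficulties.

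First, the solutions are not known to be bounded, so thin and fast pulses might carry energy across the shift. We replace $\min H$ by the soft minimum $-\tau\log\int e^{-H/\tau}dx$, and test one more entropy balance against the weight $e^{-H/\tau}$. This gives a superlinear bound on the energy flux where the shift is located. As a result, a small proportion of the steps cannot increase $H$ by much.

Second, we need to know the flow near the shift at most steps. The constraints \eqref{adm} make $(Y_j)$ a sequence of bounded variation. We show that near most points of any such sequence, the limit looks like a constant state or a single jump.

Weights that depend on a potential of the solution appear in De Lellis, Otto and Westdickenberg \cite{DOW} for the Burgers equation. The use of div-curl identities for differences comes from Golse and Perthame \cite{GP}, and the blow-up along a curve from Vasseur \cite{V}.

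\section{Elliptic estimates and a modulated relative functional}

For given $v$, the Poisson equation is the Euler-Lagrange equation of the convex functional $\phi\mapsto\int f\,dx$. Hence, for every positive $\bar\rho$ with $\bar\rho-\rho\in H^1$,
\begin{equation}\label{var}
F\le\int\Big(\Pi(\rho|\bar\rho)+\frac{\lambda^2}2\big(\partial\Pi'(\bar\rho)\big)^2\Big)dy,\qquad\text{where }\ v\,\Pi(\rho|\bar\rho)=15K_e\,e(v|\bar v).
\end{equation}
The maximum principle gives $\inf\rho\le n\le\sup\rho$. The function $P$ has positive limits at infinity, and $P=p_e(n)$ at its critical points. Thus $P>0$. With $b:=n^{1/3}$, this gives
\begin{equation}\label{Ppos}
\lambda^2(\partial\phi)^2\lesssim b^5 .
\end{equation}

\begin{lemma}\label{ell}
We have
\[
\int W^2dy\lesssim\lambda^2\int c^7(\partial c)^2dy,\qquad F\lesssim\lambda^2\int c^2(\partial c)^2dy,\qquad \int|\Xi|\,dx\lesssim\nu(\sup c)^{5/2}D .
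\]
\end{lemma}

\begin{proof}
The potential is a positive multiple of $b^2$, and $\lambda^2\partial^2\phi=b^3-c^3$. Multiplying by $b^7-c^7$ gives
\[
\mathcal I:=\int\Big((b^3-c^3)(b^7-c^7)+\lambda^2b^7(\partial b)^2\Big)dy\lesssim\lambda^2\int bc^6|\partial b||\partial c|\,dy .
\]
We also have
\begin{equation}\label{aux}
\lambda^2\int(b+c)^6b(\partial b)^2dy\lesssim\mathcal I .
\end{equation}
This is clear on $\{c\le2b\}$. On $\{c>2b\}$ the integrand, including the factor $\lambda^2$, is $O(c^{10})$ by \eqref{Ppos}. The Cauchy-Schwarz inequality now yields $\mathcal I\lesssim\lambda^2\int c^7(\partial c)^2dy$. By \eqref{Ppos}, $W^2\lesssim(c^5-b^5)^2+\lambda^2b^7(\partial b)^2$. Hence $\int W^2dy\lesssim\mathcal I$, which is the first bound. The second is \eqref{var} with $\bar\rho=\rho$.

Differentiate the Poisson equation in $t$ and multiply by $\phi_t$. This gives
\[
\int\Big(\lambda^2(\partial\phi_t)^2+\frac{\phi_t^2}{\Pi''(n)}\Big)dy=\int\partial u\,\big(\lambda^2\partial\phi\,\partial\phi_t-n\phi_t\big)\,dy .
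\]
Since $1/\Pi''(n)$ is a multiple of $b$, \eqref{Ppos} implies $\int b\phi_t^2dy\lesssim\int b^5(\partial u)^2dy\lesssim(\sup c)^5D/\nu$. By \eqref{aux} and $c^7\lesssim\mu$, we have $\int c^6b(\partial b)^2dy\lesssim D/\nu$. The third bound follows from $|\Xi|\,dx\lesssim\lambda^2|\phi_t|\,b|\partial b|\,c^3dy$ and $\lambda\lesssim\nu$.
\end{proof}

Since $c^7\lesssim\mu$ and $\lambda\lesssim\nu$, the lemma shows that
\begin{equation}\label{Dequiv}
D\lesssim\int\nu\mu\big((\partial u)^2+(\partial c)^2\big)dy,\qquad F\lesssim\nu D .
\end{equation}

\begin{proof}[Proof of global existence and \eqref{energy}]
The map $v\mapsto\phi$ is locally Lipschitz from $H^1$ to $H^2$, so the electric force is a lower-order term. The usual iteration for the Navier-Stokes equations gives a unique local solution. It continues as long as $v$, $1/v$ and $\|v_x\|_{L^2}$ stay bounded. We bound these by the effective velocity argument of Kanel' \cite{Ka}; compare \cite{CP,GL}.

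Fix a smooth state $\bar U(y)$ equal to $U_\pm$ for $\pm y\ge1$, and consider the modulated functional
\[
\mathcal E:=\int\eta(U|\bar U(y))\,dx-F .
\]
By \eqref{var}, $\mathcal E\ge\int\big(\frac12(u-\bar u)^2+15K_ie(v|\bar v)\big)dx-C$. The balance laws for mass, momentum and energy in Eulerian form, together with \eqref{field}, give
\[
\mathcal E'+\int\nu\mu(\partial u)^2dy\lesssim1+\int_{|y|\le1}\big(\rho u^2+p+|S|\big)dy .
\]
Let $h=\nu M(\rho)_x$, where $M'=\mu/\rho$. Then $h_t=-(\nu\mu\,\partial u)_x$ and $(u+h)_t=-(p_i)_x-\partial\phi$. So $\mathcal B:=\int(h^2/2+(u-\bar u)h)\,dx$ satisfies
\[
\mathcal B'+15K_i\int\nu\mu(\partial c)^2dy+\nu\int\partial M(\rho)\,\partial\phi\,dy=\int\nu\mu\,\partial u\,(\partial u-\bar u')\,dy-\int hu\bar u'\,dx .
\]
The electric term has a good sign:
\[
\int\partial M(\rho)\,\partial\phi\,dy=\int\partial M(n)\,\partial\phi\,dy+\lambda^{-2}\int(M(\rho)-M(n))(\rho-n)\,dy\ge0 .
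\]
The functional $\mathcal L=2\mathcal E+\mathcal B+C$ controls $1+\int(\eta+h^2)\,dx$. By \eqref{Dequiv},
\[
\mathcal L'+D/C\lesssim\mathcal L+(\sup\nu\mu)^{1/2}D^{1/2}.
\]
We have $\sqrt\eta\,|h|\gtrsim\nu c^{3\alpha}|c_x|$ where $c$ is large, and $\sqrt\eta\,|h|\gtrsim\nu|v_x|/\sqrt v$ where $v$ is large. Therefore
\[
\nu\sup c^{3\alpha+1}+\nu\sup\sqrt v\lesssim\mathcal L .
\]
In particular $\sup\nu\mu\lesssim\mathcal L$. Gronwall's lemma bounds $\mathcal L$ and $\int_0^TD\,dt$, which proves global existence.

As a function of $(t,y)$, the mass coordinate has gradient $(-\rho u,\rho)$. Hence it stays bounded on $\{|y|\le1\}$. This allows us to replace $\bar U(y)$ by $U^R_0(x)$ in the energy bound, and \eqref{energy} follows. The comparison of $|x|$ and $|y|$ follows because $v\lesssim1+\eta$ and $\rho\lesssim1+\rho\eta$.
\end{proof}

By \eqref{energy} and Lemma \ref{ell}, all the terms in \eqref{vanish} that do not involve $S$ tend to zero.

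\section{An interaction estimate}

We use the weak entropies of Lions, Perthame and Tadmor \cite{LPT}. Let $d\varpi=\frac34(1-\xi^2)\,d\xi$ on $[-1,1]$, and write $\omega=u+c\xi$. For $\psi\in C^2$ with bounded $\psi''$, put
\[
\eta^\psi=\int\psi(\omega)\,d\varpi,\qquad q^\psi=\frac{c^3}3\int(\omega-u)\psi(\omega)\,d\varpi=\frac{c^5}{12}\int\psi'(\omega)(1-\xi^2)\,d\varpi .
\]
Then
\begin{equation}\label{ent}
\eta^\psi_t+\big(q^\psi-\eta^\psi_uS\big)_x=-S(\eta^\psi_u)_x,\qquad |S\,\partial\eta_u^\psi|\lesssim\fd\int|\psi''(\omega)|\,d\varpi .
\end{equation}
In Eulerian coordinates the density is $\rho\eta^\psi$ and the flux is
\begin{equation}\label{Q}
Q^\psi=\rho u\eta^\psi+q^\psi=\frac\rho3\int\omega\psi(\omega)\,d\varpi+\frac23\rho u\eta^\psi .
\end{equation}
If $\psi$ is odd and nondecreasing, then $u\eta^\psi\ge0$ and $q^\psi\ge0$.

\begin{lemma}\label{gibbs}
Let $I\subset[0,T]$ be an interval and $\tau\in(0,1]$. Let $G(t,x)$ grow at least linearly as $|x|\to\infty$ and satisfy
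\[
G_x=-\theta\big(\tfrac12(u-u_*)^2+e(v)+\beta v\big)+O(1),\qquad G_t=\theta(p-S-\beta)(u-u_*)+O(1+D(t)),
\]
where $u_*$ and $\theta\in[\frac12,1]$ are constants and $C^{-1}\le\beta(t,x)\le C$. Let $\av{\cdot}$ denote the average with respect to the probability density $\pi=e^{-G/\tau}/\int e^{-G/\tau}dx$. If $\nu$ is small, depending on $\tau$, then
\[
\int_I\av{pE+|u|^3}\,dt\le C\Big(\tau+|I|+\int_ID\,dt\Big),
\]
with $C$ independent of $\tau$.
\end{lemma}

\begin{proof}
By Galilean invariance we may take $u_*=0$. Put $\tilde E=E+\frac12$. Since $G_x\le C$ and $\av{G_x}=0$,
\begin{equation}\label{pi}
\pi_x\ge-C\pi/\tau,\qquad\pi\le C/\tau,\qquad\av{\tilde E+v}\le C .
\end{equation}
The function $\psi_0=(1+\omega^2)/2$ generates the pair $(\tilde E,pu)$. Take $\psi=\psi_0\arctan\omega$ and $\Theta=\eta^\psi$. Then $|\Theta|+\Theta_u^2\lesssim\tilde E$ and $q^\psi\lesssim p\tilde E^{1/2}$. By \eqref{ent} and \eqref{pi},
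\begin{equation}\label{gid}
\begin{split}
\tau\frac d{dt}\av\Theta&=-\av{G_t\Theta}+\av{G_t}\av\Theta-\av{G_x(q^\psi-\Theta_uS)}+O(D)\\
&=\theta\av{\tilde Eq^\psi-pu\Theta}+\theta\av{\beta vQ^\psi}+\theta\av{S(u\Theta-\tilde E\Theta_u)}\\
&\quad+O\big(1+D+\av{p\tilde E^{1/2}}+\av{|S|(\tilde E+v\tilde E^{1/2})}\big).
\end{split}
\end{equation}

\noindent$\bullet$ The good terms. By symmetrization,
\[
\tilde Eq^\psi-pu\Theta=\frac{c^3}6\iint\psi_0(\omega)\psi_0(\omega')(\omega-\omega')(\arctan\omega-\arctan\omega')\,d\varpi\,d\varpi' .
\]
Since $|\arctan\omega-\arctan\omega'|\ge|\omega-\omega'|(1+\omega^2)^{-1/2}(1+\omega'^2)^{-1/2}$, this is $\gtrsim p\tilde E$. By \eqref{Q}, $vQ^\psi\ge|u|^3/C-C$.

\noindent$\bullet$ The terms containing $S$. The function $\psi_0'(\omega')\psi(\omega)-\psi_0(\omega')\psi'(\omega)$ equals $-\psi_0/2$ on the diagonal, and its gradient grows at most quadratically. Thus $|u\Theta-\tilde E\Theta_u|\lesssim(1+c)\tilde E$. Put
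\[
\hat c=\max(1,c),\qquad\Upsilon=\nu\hat c^{\,3\alpha+5}(\hat c^2+u^2),\qquad\Sigma(t)=\sup_x\pi\Upsilon .
\]
Using $S^2\lesssim\nu\mu\fd$, the Cauchy-Schwarz inequality and \eqref{pi}, we get
\[
\av{|S|((1+c)\tilde E+v\tilde E^{1/2})}\lesssim D^{1/2}\Big(\int\pi^2\nu\mu\big(\rho\hat c^2\tilde E^2+v\tilde E\big)dx\Big)^{1/2}\lesssim(D\Sigma)^{1/2}.
\]
In the same way,
\[
\int\pi|\Upsilon_x|\,dx\lesssim D^{1/2}\Big(\int\pi^2\nu\big(\hat c^{\,3\alpha+10}u^2+\mathbf 1_{c>1}c^{3\alpha+8}\tilde E^2\big)v\,dx\Big)^{1/2}\lesssim(D\Sigma)^{1/2},
\]
because $v\hat c^5\le v+c^2$. Integrate $(\pi\Upsilon)_x$ from $x$ to $+\infty$ and use the one-sided bound on $\pi_x$. We find $\Sigma\lesssim\av\Upsilon/\tau+(D\Sigma)^{1/2}$, and hence
\[
(D\Sigma)^{1/2}\lesssim D+\frac{\sup\nu\mu}\tau\big(1+\av{p\tilde E}\big).
\]
Since $\sup\nu\mu\to0$, the last term is absorbed by the good terms, up to a constant. So is $\av{p\tilde E^{1/2}}$. We integrate \eqref{gid} over $I$ and use $|\av\Theta|\le C$.
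\end{proof}

\begin{proof}[End of the proof of Proposition \ref{bounds}]
Take $\tau=1$ and $G=\int_x^\infty\eta(U|U_+)\,dx'+C_1|x-X|$. By \eqref{rel}, the lemma applies with $u_*=u_+$ and $\beta=p(v_+)$. By \eqref{energy}, $|\int_X^x\eta(U|U_+)\,dx'|\le C(1+|x-X|)$. So $\pi\gtrsim1$ on $[X,X+1]$ if $C_1$ is large, uniformly in $X$. This proves \eqref{high}. Finally, on each unit strip,
\[
\iint|S|(1+|u|)\,dx\,dt\lesssim\Big(\sup\nu\mu\iint\rho(1+u^2)\,dx\,dt\Big)^{1/2}\to0 .\qedhere
\]
\end{proof}

\section{Structure of the limit near the shift}

In this section we use the Eulerian variables $(t,y)$. All vacuum states are identified, and convergence of states means convergence of $(\rho,\rho u)$. Put $R(U)=1+c|u|+c^2$. The sublevel sets of $R$ are compact, and $R(U^\nu)$ is bounded in $L^3_{\rm loc}$ by \eqref{high}.

\subsection{A positive interaction form}
Let $\chi_U(\omega)=(c^2-(\omega-u)^2)_+$. For $k>0$, define $A(U)=(A_0,A_1)$ by
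\[
A_0(k)=\int e^{ik\omega}\chi_U\,d\omega,\qquad A_1(k)=\int e^{ik\omega}\,\frac{\omega+2u}3\,\chi_U\,d\omega .
\]
Thus $A(k)=\frac43(\rho\eta^\psi,Q^\psi)$ with $\psi=e^{ik\omega}$, and $|A(k)|\lesssim R\min(c^2,k^{-2})$. For $1<r\le5/4$, let $\mathbb H=L^2((0,\infty),k^{4-r}dk)$, with norm $\|\cdot\|$. Let $[\cdot,\cdot]$ be the imaginary part of its inner product. Then
\[
\|A(U)\|^2\lesssim R^2c^{r-1}\lesssim R^{17/8},
\]
and $A$ is continuous into $\mathbb H^2$ on each sublevel set of $R$. Set
\[
B(U,\tilde U):=\big[A_1(U)-A_1(\tilde U),\,A_0(U)-A_0(\tilde U)\big].
\]

\begin{lemma}\label{pos}
If $r$ is close enough to $1$, then $B(U,\tilde U)>0$ for all $U\ne\tilde U$.
\end{lemma}

The proof is in Appendix A. We fix such an $r$. By compactness and the growth bound, for every $\kappa>0$,
\begin{equation}\label{AB}
\|A(U)-A(\tilde U)\|^2\le\kappa\big(R(U)^3+R(\tilde U)^3\big)+C_\kappa B(U,\tilde U).
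\end{equation}

\begin{lemma}\label{cpt}
Consider a sequence of state-valued functions on an open subset of $\R^2$, with $R$ bounded in $L^3_{\rm loc}$. Suppose that, for each $k$, $\operatorname{div}A(k)$ is the sum of a sequence of locally bounded measures and a sequence tending to zero in $H^{-1}_{\rm loc}$. Then a subsequence converges almost everywhere.
\end{lemma}

\begin{proof}
The divergences are bounded in $W^{-1,3}_{\rm loc}$, so they are precompact in $H^{-1}_{\rm loc}$ by Murat's lemma. Let $\varrho$ be the Young measure of a subsequence. By the div-curl lemma, $\operatorname{Im}(A_1(k)\overline{A_0(k)})$ commutes with weak limits; see \cite{Tar} for both lemmas. At almost every point this holds for rational $k$, and then for all $k$ by continuity. Integrating in $k$ gives $\iint B\,d\varrho\,d\varrho=0$. By Lemma \ref{pos}, $\varrho$ is a Dirac mass.
\end{proof}

\subsection{The limit solution}
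We have $S\to0$ in $L^2(dy\,dt)$. By \eqref{ent} and Lemma \ref{cpt}, a subsequence of $U^\nu$ converges almost everywhere to a weak solution $U^0$ of the Euler equations. The mass coordinates $x^\nu(t,y)$ are equicontinuous by \eqref{energy}, and we may assume that they converge locally uniformly to $x^0(t,y)$.

We may also assume that the images of $\fd\,dt\,dy\,d\varpi$ under $\xi\mapsto u+c\xi$ converge weakly to a finite measure on $[0,T]\times\R\times[-\infty,\infty]$. Let $\fm$ be its projection to the $(t,y)$-plane, and let $\fm_N$ be the projection of its restriction to $N\le|\omega|<\infty$. The mass of $\fm_N$ tends to zero as $N\to\infty$. By \eqref{ent},
\begin{equation}\label{divA}
|\operatorname{div}A(U^0)(k)|\le Ck^2\fm .
\end{equation}

Let $\psi_N$ be the odd function with $\psi_N'(0)=0$ and $\psi_N''=\min(1,(\omega-N)_+)$ for $\omega>0$. Denote the corresponding entropy and fluxes by $\eta^N$, $q^N$, $Q^N$. By \eqref{Q},
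\begin{equation}\label{tail}
Q^N\ge\tfrac N3\rho|\eta^N|,\qquad R^3\le C_N+CQ^N,\qquad p(|u|+c)\,\mathbf 1_{|u|+c\ge4N+4}\lesssim q^N .
\end{equation}
Let $\varphi(t,x,y)$ be $C^1$, and suppose that $\varphi(t,x^0(t,y),y)$ has compact support in $(0,T)\times\R$. Then $U^0$ satisfies
\begin{equation}\label{weak}
\Big|\iint\big(\varphi_t\,\rho\eta^N+\varphi_x\,\rho q^N+\varphi_yQ^N\big)\,dy\,dt\Big|\le C\int|\varphi|\,d\fm_N .
\end{equation}
To see this, first cut off $\psi_N''$ outside a large interval. Then $\eta_u^\psi$ is bounded, and the densities and fluxes are equi-integrable by \eqref{high}. So we can let $\nu\to0$ in \eqref{ent}, using \eqref{vanish}. Then remove the cut-off by dominated convergence.

Let $Z$ be an $L$-Lipschitz curve, $N\ge6L$ and $\ell>0$. In \eqref{weak}, take for $\varphi$ a fixed cut-off times $\max(-1,\min(1,(y-Z(t))/\ell))$, which is allowed by approximation. Since $Q^N-Z'\rho\eta^N\ge Q^N/2$, we obtain for each compact $\mathcal K\subset(0,T)\times\R$
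\begin{equation}\label{tube}
\frac1\ell\iint_{\mathcal K\cap\{|y-Z(t)|<\ell\}}Q^N(U^0)\,dy\,dt\le\epsilon_N .
\end{equation}
Here $\epsilon_N$ is independent of $Z$ and $\ell$, and $\epsilon_N\to0$ as $N\to\infty$. We take $\epsilon_N$ larger than the mass of $\fm_N$.

\subsection{Blow-up along a sequence of bounded variation}

\begin{proposition}\label{struct}
Along a sequence $\tau\to0$, let $(Y_{\tau,j})_{0\le j\le T/\tau}$ be uniformly bounded, with uniformly bounded variation in $j$. Let $J_\tau$ be sets of indices with $\liminf\tau\#J_\tau>0$, and put
\[
U_{\tau,j}(t,y)=U^0(j\tau+\tau t,\,Y_{\tau,j}+\tau y).
\]
Along a subsequence, there are $j=j(\tau)\in J_\tau$ with the following properties.
\begin{enumerate}
\item $R(U_{\tau,j})$ is bounded in $L^3_{\rm loc}(\R^2)$.
\item $U_{\tau,j}\to V$ almost everywhere, where $V$ is constant on each side of a line $y=y_0+\sigma_0t$.
\item If $V$ contains no vacuum, then $\rho p(|u|+c)$, evaluated at $U_{\tau,j}$, is locally equi-integrable.
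\end{enumerate}
\end{proposition}

\begin{proof}
Write $\cQ_K=(-K,K)^2$. Let $\fm^{\tau,j}$ and $\fm_N^{\tau,j}$ be the images of $\fm/\tau$ and $\fm_N/\tau$ under the rescaling.

\emph{Step 1: discarding indices.} By the discrete maximal inequality, all but $C/(L\tau)$ of the points $(j\tau,Y_{\tau,j})$ lie on an $L$-Lipschitz curve $Z_\tau$. Fix a large $L$, and discard the other indices and those with $j\tau$ close to $0$ or $T$. We may assume that $Z_\tau\to Z$ uniformly. A point belongs to at most $2K+1$ of the boxes $(j\tau,Y_{\tau,j})+\tau\cQ_K$. So \eqref{tail} and \eqref{tube} give, as long as $K\tau$ is small,
\begin{equation}\label{avg}
\begin{split}
\tau\sum_{j\in J_\tau}\Big(\int_{\cQ_K}R(U_{\tau,j})^3+\fm^{\tau,j}(\cQ_K)\Big)&\le CK^2,\\
\tau\sum_{j\in J_\tau}\Big(\int_{\cQ_K}Q^N(U_{\tau,j})+\fm_N^{\tau,j}(\cQ_K)\Big)&\le CK^2\epsilon_N .
\end{split}
\end{equation}
Let $Z^{\tau,j}$ be the rescaled graph of $Z$. Since $\fm(\{0<|y-Z(t)|<\ell\})\to0$ as $\ell\to0$, for fixed $K$ we also have
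\begin{equation}\label{off}
\tau\sum_{j\in J_\tau}\fm^{\tau,j}(\cQ_K\setminus Z^{\tau,j})\to0 .
\end{equation}
Choose $N_i$ with $\epsilon_{N_i}\le4^{-i}$. By Chebyshev's inequality, we may discard at most half of the remaining indices so that, for $j\in J_\tau$, integers $K\le\tau^{-1/2}$ and $i\ge1$,
\begin{equation}\label{typ}
\int_{\cQ_K}R(U_{\tau,j})^3+\fm^{\tau,j}(\cQ_K)\le C_K,\qquad\int_{\cQ_K}Q^{N_i}(U_{\tau,j})+\fm_{N_i}^{\tau,j}(\cQ_K)\le C_K2^{-i}.
\end{equation}
We still have $\tau\#J_\tau\ge\delta$ for some $\delta>0$. Any choice of indices now satisfies (1), and has a convergent subsequence by \eqref{divA} and Lemma \ref{cpt}.

\emph{Step 2: large boxes.} For rational $k$, regard the restriction of $\operatorname{div}A(U^0)(k)$ to the graph of $Z$ as a measure in $t$. Almost every $t$ is a point of differentiability of $Z$ and a Lebesgue point of all these measures. By Egorov's theorem, each of these limits is uniform on a set $\mathcal T$ whose complement has measure less than $\delta/8$.

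Fix a large integer $\Lambda$, put $\Lambda'=16(L+1)\Lambda$, and group the indices into blocks of $\Lambda$ consecutive ones. Keep the blocks whose time interval meets $\mathcal T$ and which contain at least $\delta\Lambda/(4T)$ elements of $J_\tau$. For small $\tau$ they contain at least $\delta/(2\tau)$ elements of $J_\tau$. By \eqref{avg} and \eqref{off}, one of these elements $j$ satisfies
\[
\int_{\cQ_{\Lambda'}}R(U_{\tau,j})^3\le C\Lambda^2,\qquad\fm^{\tau,j}(\cQ_{\Lambda'}\setminus Z^{\tau,j})\to0\quad(\tau\to0),
\]
with $C$ independent of $\Lambda$.

Along a subsequence, $U_{\tau,j}\to V_\Lambda$, and $Z^{\tau,j}$ converges to a line $y=y_\Lambda+\sigma_\Lambda t$ or escapes to infinity. In $\cQ_{\Lambda'}$, the choice of $\mathcal T$ gives
\[
\operatorname{div}A(V_\Lambda)=\mathbf m\,\delta_0(y-y_\Lambda-\sigma_\Lambda t),
\]
where $\mathbf m=\mathbf m(k)$ does not depend on $t$. This holds for rational $k$, and then for all $k$ by continuity. If the line meets $\cQ_{\Lambda'/2}$, testing with a cut-off at scale $\Lambda$ shows that $\|\mathbf m\|\le C$. Otherwise we set $\mathbf m=0$ and $\sigma_\Lambda=0$. In both cases
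\[
A(V_\Lambda)-(0,\mathbf m)\mathbf 1_{y>y_\Lambda+\sigma_\Lambda t}=(\Psi_y,-\Psi_t)\quad\text{in }\cQ_{\Lambda'/2},\qquad\|\nabla\Psi\|_{L^2}\le C\Lambda,
\]
for an $\mathbb H$-valued function $\Psi$.

\emph{Step 3: tangential differences.} For $\theta\in(0,1)$, let $\Delta$ be the difference operator with increment $\theta(1,\sigma_\Lambda)$, and let $B_\theta=B(V_\Lambda,V_\Lambda(\cdot+\theta(1,\sigma_\Lambda)))$. The operator $\Delta$ annihilates the term containing $\mathbf m$. Hence
\[
B_\theta=[\Delta\Psi_y,\Delta\Psi_t]=\tfrac12\partial_y[\Delta\Psi,\Delta\Psi_t]-\tfrac12\partial_t[\Delta\Psi,\Delta\Psi_y].
\]
We have $\|\Delta\Psi\|_{L^2}\le C\Lambda$. So, for a cut-off $\varphi$ at scale $\Lambda$ supported in $\cQ_{\Lambda'/3}$,
\[
\int\varphi B_\theta\le C\|\Delta A(V_\Lambda)\|_{L^2(\operatorname{supp}\varphi)} .
\]
Since $B\ge0$, a first application gives $\int_{\cQ_{\Lambda'/4}}B_\theta\le C\Lambda$. A second one, together with \eqref{AB}, gives
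\[
\int_{\cQ_{\Lambda'/8}}B_\theta\le C(\kappa\Lambda^2+C_\kappa\Lambda)^{1/2}\qquad\text{for every }\kappa>0 .
\]
The left side is therefore $o(\Lambda)$ as $\Lambda\to\infty$, uniformly in $\theta$. Since $B$ grows more slowly than $R^3$, the same bound, averaged in $\theta$, holds for $U_{\tau,j}$ when $\tau=\tau(\Lambda)$ is small.

The block contains at least $\delta\Lambda/(4T)$ elements of $J_\tau$. For $K\le\Lambda$, the boxes of size $K$ around them lie in $\cQ_{\Lambda'/8}$ and overlap at most $2K+1$ times. Let $K=K(\Lambda)\to\infty$ slowly. Then one of these elements, again called $j$, satisfies
\[
\int_0^1\!\!\int_{\cQ_K}B\big(U_{\tau,j},U_{\tau,j}(\cdot+\theta(1,\sigma_\Lambda))\big)\,d\theta+\fm^{\tau,j}(\cQ_K\setminus Z^{\tau,j})\to0\qquad(\Lambda\to\infty).
\]
Along a subsequence, $U_{\tau,j}\to V$ and $\sigma_\Lambda\to\sigma_0$. By Lemma \ref{pos}, $V$ depends only on $y-\sigma_0t$. Moreover $\operatorname{div}A(V)=0$ outside at most one line of slope $\sigma_0$. Hence $A_1-\sigma_0A_0$ is constant on each side of that line, and so is the function $(\omega+2u-3\sigma_0)\chi_V(\omega)$. The support of this function determines $V$, which proves (2).

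\emph{Step 4: equi-integrability.} Normalize the rescaled mass coordinates to vanish at the origin. They are monotone in $y$ and their gradients converge in $L^1_{\rm loc}$. Hence they converge locally uniformly to the mass coordinate of $V$, which is bi-Lipschitz in $y$ if $V$ has no vacuum.

Let $\Gamma$ be smooth and nondecreasing, with $\Gamma'$ compactly supported and equal to $1$ on a large interval. We use the rescaled form of \eqref{weak} with $\varphi=\varphi_1(t)(\Gamma(x)-\Gamma(y))$, where $\varphi_1\ge0$ is a cut-off. Its support is uniformly bounded. By \eqref{tail} and \eqref{typ},
\[
\iint\varphi_1\Gamma'(x)\,\rho q^{N_i}\,dy\,dt\le C2^{-i}.
\]
The last inequality in \eqref{tail} now gives (3).
\end{proof}

\section{Estimate of the weighted relative functional with the shift}

\subsection{Choice of the weight}
Suppose that $U_L\ne U$ satisfy the Rankine-Hugoniot conditions for \eqref{Euler} with speed $\sigma'$, with $U$ on the right. This jump dissipates energy at the rate
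\begin{equation}\label{diss}
\mathcal D=q(U_L|U)-\sigma'\eta(U_L|U)=\sigma'\big(\tfrac12\sigma'^2(v-v_L)^2-e(v_L|v)\big).
\end{equation}
The next lemma is a form of the inviscid $a$-contraction inequality of \cite{KV16}. We include a proof, since we need it for unbounded speeds. Put $\vartheta=p(v_+)/16$.

\begin{lemma}\label{alg}
There is $s>0$ such that the following hold for all small $a>0$ and all $U\in\cP$.
\begin{enumerate}
\item $|u-u_+|\le1/2$ and $(1+\rho)g(U)\le\vartheta$.
\item $\fq(U)+sg(U)\le0$.
\item $\fq(U)+\sigma'g(U)\le a\mathcal D$ for every jump as above with $\sigma'\ge s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\eta_m\lesssim1+\eta_+$, the set $\cP$ shrinks to $U_+$ as $a\to0$. This gives (1).

Let $\sigma$ be the speed of the $2$-shock and $\ell=v_+-v_m>0$. Then $u_m-u_+=\sigma\ell$ and $p(v_m)-p(v_+)=\sigma^2\ell$. Put
\[
\Gamma(U,\sigma')=\sigma'\eta_m(U)-q_m(U)-\sigma'\big(\tfrac12\sigma'^2\ell^2-e(v-\ell|v)\big).
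\]
Using $e(v_+|v_m)+e(v_m|v_+)=\sigma^2\ell^2$, one computes
\[
\Gamma(U_+,\sigma')=-\tfrac12\ell^2(\sigma'-\sigma)^2(\sigma'+2\sigma),\qquad\nabla_U\Gamma(U_+,\sigma)=0 .
\]
Let $s_+=|p'(v_+)|^{1/2}<\sigma$. We have $\Gamma(U_+,s_+)<0$ and $e(v_m|v_+)\ge s_+^2\ell^2/2$, so $s_+\eta_m(U_+)<q_m(U_+)$. Fix $s>s_+$ with $s\eta_m(U_+)<q_m(U_+)$. In a neighborhood of $U_+$ independent of $a$, we then have $s\eta_m\le q_m$ and
\begin{equation}\label{sup}
q_+-\sigma'\eta_+\le-\sigma'|U-U_+|^2/C\qquad(\sigma'\ge s).
\end{equation}
Since $\fq+\sigma'g=(q_+-\sigma'\eta_+)+a(\sigma'\eta_m-q_m)$, this proves (2).

For (3), note that $\sigma'^2>|p'(v)|$ if $a$ is small. The derivative of $z\mapsto\frac12\sigma'^2z^2-e(v-z|v)$ is strictly concave, vanishes at $z=0$ with positive slope, and vanishes at $z=v-v_L$. So $v-v_L$ is the maximum point on $[0,v)$. Comparing with $z=\ell$ in \eqref{diss}, we obtain
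\[
\fq+\sigma'g-a\mathcal D\le q_+-\sigma'\eta_++a\Gamma(U,\sigma').
\]
The gradient $\nabla_U\Gamma$ is affine in $\sigma'$. Hence, for $\sigma'\ge s$,
\[
\Gamma(U,\sigma')\le-\sigma\ell^2(\sigma'-\sigma)^2+C|\sigma'-\sigma||U-U_+|+C\sigma'|U-U_+|^2\le C\sigma'|U-U_+|^2 .
\]
Together with \eqref{sup}, this proves (3) for small $a$.
\end{proof}

We also take $a\le\frac12$ so small that $p(v_+)-ap(v_m)\ge p(v_+)/2$.

\subsection{The identity for the weighted relative functional}
Put $a_X(x)=a\zeta(x)+(1-a)\mathbf 1_{x>X}$. By \eqref{rel},
\begin{equation}\label{Hid}
H_X=g(U),\qquad H_t=\fq(U)-S\big(u-u_+-a(u-u_m)\big)-\int a_XSu_x\,dx .
\end{equation}
The modulated functional $\hat H=H-\int a_Xf\,dx$ satisfies $|\hat H-H|\le F$. By \eqref{field},
\begin{equation}\label{Hhat}
\hat H_X=g(U)+(1-a)f,\qquad\hat H_t=\fq(U)-\int a_X\,\nu\mu\rho u_x^2\,dx+\mathcal R,
\end{equation}
where
\[
\mathcal R=-S\big(u-u_+-a(u-u_m)\big)+(1-a)\Xi+a\int\zeta'\Xi\,dx .
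\]
By \eqref{vanish}, $\mathcal R\to0$ in $L^1$, uniformly on unit strips.

Fix a regular time $t_*$, and consider steps $\tau\le1$ such that $t_*/\tau$ is an integer. Then $F(t_j)\to0$ for each $t_j\le t_*$. For $t_j<t_*$, put
\[
I_j^\nu=H(t_{j+1},X_{j+1})-H(t_j,X_j),\qquad D_j^\nu=\int_{t_j}^{t_{j+1}}D\,dt .
\]

\subsection{An estimate for all steps}
\begin{lemma}\label{crude}
For every $\delta>0$ there is $C_\delta$, independent of $\tau$ and $j$, such that
\[
\limsup_{\nu\to0}\big(I_j^\nu-\delta D_j^\nu\big)\le C_\delta\tau .
\]
Moreover $\limsup_{\nu\to0}(|X_j|+|Y_j|)\le C$, with $C$ independent of $\tau$ and $j$.
\end{lemma}

\begin{proof}
We argue by induction on $j$. The estimate for the earlier steps, \eqref{energy} and \eqref{coer} give the bound on $X_j$, and hence on $Y_j$. Put
\[
\mathcal V=\vartheta\big(|x-X_j|+|y(t,x)-Y_j|\big),\qquad G=H+2\mathcal V,\qquad\mathcal M(t)=-\tau\log\Big(\frac1\tau\int e^{-G/\tau}dx\Big).
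\]
By \eqref{Hid}, Lemma \ref{gibbs} applies with
\[
\theta=1-a,\qquad\theta u_*=u_+-au_m,\qquad\theta\beta=p(v_+)-ap(v_m)-2\vartheta\operatorname{sgn}(y-Y_j).
\]
Define $\hat{\mathcal M}$ and $\hat\pi$ in the same way, with $\hat H$ in place of $H$. By \eqref{Hhat},
\[
\hat{\mathcal M}'\le\int\hat\pi\big(|\fq|+2\vartheta|u|+|\mathcal R|\big)dx .
\]
Since $g\le\vartheta$, \eqref{coer} gives $G\ge\vartheta|x|-C$, while $G\le C$ on $[0,1]$. So, for fixed $\tau$, the densities $\pi$ and $\hat\pi$ decay exponentially, uniformly in $\nu$. Also $|\log(\hat\pi/\pi)|\le2F/\tau\to0$ in measure, and $|\fq|+|u|$ is bounded in $L^{7/6}$ on unit strips. After integration in time we may therefore drop $\mathcal R$ and replace $\hat\pi$ by $\pi$, with an error $o(1)$ as $\nu\to0$. For any $\kappa>0$ we have $|\fq|+2\vartheta|u|\le C_\kappa+\kappa(pE+|u|^3)$. Lemma \ref{gibbs} now gives
\[
\mathcal M(t_{j+1})\le\mathcal M(t_j)+C_\delta\tau+\delta D_j^\nu+o(1).
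\]

Since $G_x\le C$, we have $\mathcal M(t_j)\le H(t_j,X_j)+C\tau$. Since $\int e^{-\mathcal V/\tau}dx\le C\tau$, there is a point $x_*$ with $(H+\mathcal V)(t_{j+1},x_*)\le\mathcal M(t_{j+1})+C\tau$. If $x_*$ lies in the half-line \eqref{adm}, we are done.

Otherwise, move $x_*$ to the endpoint of the half-line, where one of the two constraints is an equality. By Lemma \ref{alg}(1), the derivative of $H$ is at most $\vartheta$ with respect to both $x$ and $y$. So $H$ increases by at most $\mathcal V(t_{j+1},x_*)+C\tau$, and the estimate follows again.
\end{proof}

Pass to a subsequence in $\nu$ along which the limits of Section 5.2 exist and, for all $\tau$ and $j$,
\[
I_j^\nu\to I_{\tau,j},\qquad D_j^\nu\to D_{\tau,j},\qquad Y_j\to Y_{\tau,j}.
\]
By \eqref{adm}, $Y_{\tau,j}-(u_+-1)j\tau$ is nondecreasing in $j$. So the sequences $(Y_{\tau,j})$, extended as constants beyond $t_*$, have uniformly bounded variation.

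\subsection{An estimate for most steps}
\begin{lemma}\label{sharp}
For every $\delta>0$, $\tau\,\#\{j:I_{\tau,j}>\delta\tau\}\to0$ as $\tau\to0$.
\end{lemma}

\begin{proof}
Suppose not, and apply Proposition \ref{struct} to the indices $j\ge1$ with $I_{\tau,j}>\delta\tau$. We obtain $j=j(\tau)$ and a limit $V$ with left and right states $V_L$, $V_R$.

Rescale $U^\nu$ by $\tau$ about $(t_j,X_j)$ in Lagrangian coordinates, and about $(t_j,Y_j)$ in Eulerian coordinates. For fixed $\tau$, the functions $\rho E$ and $\rho p(|u|+c)$ are locally equi-integrable as $\nu\to0$, by \eqref{high}. Using \eqref{vanish} as well, we can choose $\nu=\nu(\tau)$ so small that the following hold as $\tau\to0$:
\begin{itemize}
\item $\rho$, $\rho u$, $\rho u^2$ and $p$ converge in $L^1_{\rm loc}(dy\,dt)$ to their values at $V$, and so do $\rho p$ and $\rho pu$ if $V$ has no vacuum;
\item $S\to0$ in $L^1_{\rm loc}(dy\,dt)$, and $Su$, $f$, $\Xi$, $\mathcal R\to0$ in $L^1_{\rm loc}(dx\,dt)$;
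\item $F(t_j)+F(t_{j+1})=o(\tau)$ and $I_j^\nu>\delta\tau$.
\end{itemize}

\emph{Step 1: the states of $V$.} By the minimality of $X_j$, at rescaled time $0$ we have $\int_0^y\rho g\,dy'\ge0$ for all $y\ge0$. In particular $\rho E$ is locally bounded in $L^1$ on $y\ge0$ at that time. By the conservation of mass and momentum, $(\rho,\rho u)(0,\cdot)$ converges weakly there to its value at $V(0,\cdot)$. The function $\rho g$ is concave in $(\rho,\rho u)$, and equals $ap(v_m)-p(v_+)<0$ at vacuum. Hence
\[
\int_0^y(\rho g)(V(0,y'))\,dy'\ge0\qquad(y\ge0).
\]
It follows that $V_R\in\cP$, and that $V_L\in\cP$ if $y_0>0$. The limit $V$ solves the Euler equations, and the Rankine-Hugoniot conditions do not allow a jump between vacuum and positive pressure. So $V$ has no vacuum.

\emph{Step 2: the dissipation.} As in Step 4 of the proof of Proposition \ref{struct}, the rescaled mass coordinates converge locally uniformly. Hence $v$, $u$, $E$, $p$ and $pu$ converge weakly in the Lagrangian variables. There $V$ jumps across a line $x=x_1+\sigma't$, where $x_1$ has the sign of $y_0$. By \eqref{div} and \eqref{field},
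\[
(E-f)_t+(pu-Su+\Xi)_x=-\nu\mu\rho u_x^2 .
\]
So the rescaled viscous dissipation converges weakly to $\mathcal D\,dt$ on that line, with $\mathcal D$ given by \eqref{diss}.

\emph{Step 3: a competitor.} Put $X_*(t)=st$ if $x_1>0$ or $V_L=V_R$. Otherwise put $X_*(t)=\max(st,x_1+\sigma't)$. Then $V\in\cP$ to the right of $X_*$. At almost every time, either $X_*'=s$, or $X_*$ follows the jump and $X_*'=\sigma'>s$.

Let $\varphi$ be a smooth probability density supported in $(0,\kappa)$, and put
\[
\mathcal H(t)=\frac1\tau\int\varphi(x-X_*(t))\,\hat H(t_j+\tau t,X_j+\tau x)\,dx .
\]
Since $X_j\ge x_0+s\tau$, the weight $a_X$ is at least $a$ in the rescaled region $x>-s$. By \eqref{Hhat}, Step 2 and Lemma \ref{alg},
\[
\limsup_{\tau\to0}\big(\mathcal H(1)-\mathcal H(0)\big)\le\int_0^1\Big(\int\varphi(x-X_*)\,(\fq+X_*'g)(V)\,dx-a\mathcal D\,\mathbf 1_{X_*'>s}\Big)dt\le0 .
\]
Since $g\le\vartheta$, we have $\mathcal H(0)\le H(t_j,X_j)/\tau+\vartheta\kappa+o(1)$.

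In the limit flow, the Eulerian speed of $X_*$ is $u+X_*'v\ge u_+-\frac12$. So for small $\tau$, all the points averaged in $\mathcal H(1)$ satisfy \eqref{adm}. Thus $\mathcal H(1)\ge H(t_{j+1},X_{j+1})/\tau-o(1)$. We conclude that $\delta\le\vartheta\kappa$, which is false for small $\kappa$.
\end{proof}

\subsection{Proof of Proposition \ref{Apriori}}
Start from a subsequence that realizes the upper limit. The last point of the scheme satisfies $X\ge x_0+st_*$. By Lemma \ref{crude}, the upper limit is therefore at most
\[
\sum_jI_{\tau,j}\le\delta t_*+C_\delta\,\tau\,\#\{j:I_{\tau,j}>\delta\tau\}+\delta\sum_jD_{\tau,j}.
\]
The last sum is bounded by \eqref{energy}. We let $\tau\to0$, using Lemma \ref{sharp}, and then $\delta\to0$. \qed

\appendix

\section{Positivity of the interaction form}

We prove Lemma \ref{pos}. Put $\upsilon=u-\tilde u$. We have $A_0=e^{iku}\gamma_c(k)$ with $\gamma_c$ real, and $A_1=-\frac i3\partial_kA_0+\frac23uA_0$. Consider the integral
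\[
\int_0^\infty k^{3-r}|A_0(U)-A_0(\tilde U)|^2dk=\int_0^\infty k^{3-r}\big(\gamma_c^2+\gamma_{\tilde c}^2-2\gamma_c\gamma_{\tilde c}\cos k\upsilon\big)dk .
\]
The measure $M=\chi_U''-\chi_{\tilde U}''$ has zero mass. So this integral equals $C_r\cN_r$, where $C_r>0$ and
\[
\cN_r=-\iint|\omega-\omega'|^r\,dM(\omega)\,dM(\omega').
\]
An integration by parts in $k$ gives
\[
B=\frac{C_r}3\Big(\big(2-\tfrac r2\big)\cN_r-\upsilon\,\partial_\upsilon\cN_r\Big).
\]
Here $\chi_U''=2c(\delta_w+\delta_z)-2\,\mathbf 1_{[z,w]}$, with $w=u+c$ and $z=u-c$. By symmetry and scaling we may assume that $\upsilon\ge0$, $c\ge\tilde c$ and $c+\tilde c=1$.

For $r=1$ we have $\cN_1=2\int(\chi_U'-\chi_{\tilde U}')^2d\omega$, which is continuous in $\upsilon$. A direct computation gives
\[
\begin{cases}
\cN_1=\frac{16}3(c^3-\tilde c^3),&\upsilon\le c-\tilde c,\\
\partial_\upsilon\cN_1=8(c^2+\tilde c^2-\upsilon^2),&c-\tilde c<\upsilon<c+\tilde c,\\
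\cN_1=\frac{16}3(c^3+\tilde c^3),&\upsilon\ge c+\tilde c .
\end{cases}
\]
On the middle interval, $\cN_1-\upsilon\partial_\upsilon\cN_1$ starts from $\frac{16}3(c-\tilde c)^3$ and increases. Hence, for both one-sided derivatives,
\begin{equation}\label{N1}
\upsilon\,\partial_\upsilon\cN_1\le\cN_1 .
\end{equation}

Suppose that the lemma fails. Then there are exponents $r\downarrow1$ and pairs $U\ne\tilde U$ with
\begin{equation}\label{contra}
(2-\tfrac r2)\cN_r\le\upsilon\,\partial_\upsilon\cN_r .
\end{equation}
Along a subsequence, one of three cases occurs.

\emph{Case 1: $\upsilon\to\infty$.} Integrating by parts twice in each variable, we see that the cross term in $\cN_r$ and $\upsilon\partial_\upsilon\cN_r$ are $O(\upsilon^{r-4})$. The remaining part of $\cN_r$ is bounded below by a positive constant. This contradicts \eqref{contra}.

\emph{Case 2: the pairs converge to distinct states.} Then $\cN_r\to\cN_1>0$. We have
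\[
\partial_\upsilon\cN_r=2r\iint|\omega-\omega'|^{r-1}\operatorname{sgn}(\omega-\omega')\,d\chi_U''(\omega)\,d\chi_{\tilde U}''(\omega').
\]
All contributions converge, except those of pairs of atoms that merge in the limit. These have positive weights, and the limit points of their kernels lie in $[-1,1]$. So every limit point of $\partial_\upsilon\cN_r$ lies between the one-sided derivatives of $\cN_1$. Now \eqref{N1} and \eqref{contra} give $\frac32\cN_1\le\cN_1$, a contradiction.

\emph{Case 3: the pairs converge to the same state,} which has $c=\frac12$. Write
\[
\cN_r=8c\tilde c\,\mathcal S+\mathcal R_r,\qquad\mathcal S=|w-\tilde w|^r+|z-\tilde z|^r .
\]
Near this state, $\mathcal R_r$ is bounded in $C^{1,1}$ uniformly in $r$. Indeed, its terms involve either atoms at distance close to $1$ or primitives of $|\cdot|^r$. It is symmetric in $(U,\tilde U)$ and vanishes on the diagonal, so its gradient vanishes there too. With $\ell=|w-\tilde w|+|z-\tilde z|$, we get $|\mathcal R_r|+|\upsilon\partial_\upsilon\mathcal R_r|\le C\ell^2$. Since $2\upsilon=(w-\tilde w)+(z-\tilde z)$, we have $\upsilon\partial_\upsilon\mathcal S\le r\mathcal S$. Therefore
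\[
(2-\tfrac r2)\cN_r-\upsilon\,\partial_\upsilon\cN_r\ge8c\tilde c\,(2-\tfrac{3r}2)\mathcal S-C\ell^2>0
\]
for $r\le5/4$ and small $\ell>0$. This contradicts \eqref{contra}. \qed

\section{Convergence to the Riemann solution}

We complete the proof of Theorem \ref{Limit} when $\mathcal E_0=0$. By \eqref{ae}, for almost every $t$ there are positions $\pm X^\nu_\pm(t)\ge s_0t$ with $\int\eta(U|U^R_{\mathbf X})\,dx\to0$. They are bounded by \eqref{energy}.

Suppose that the $2$-wave is a shock of speed $\sigma$. Let $\varphi$ be piecewise linear, equal to $1$ on $[\kappa,L]$ and to $0$ outside $[0,L+1]$, with $L$ large. By $v_t=u_x$,
\[
\int\varphi\,(v-v^R)(t)\,dx=\int\varphi\,(v-v^R)(0)\,dx-\int_0^t\!\!\int\varphi'(u-u^R)\,dx\,dt' .
\]
For almost every $t'>C\kappa$ we have $u-u^R\to0$ in $L^2(\operatorname{supp}\varphi')$. Earlier times contribute $O(\sqrt\kappa)$, by \eqref{energy}. For small $\kappa$, the left side equals $(v_m-v_+)(X_+^\nu(t)-\sigma t)+o(1)$. Hence $X_+^\nu(t)\to\sigma t$. The $1$-shock is treated in the same way. So $\int\eta(U|U^R)\,dx+F\to0$ for almost every $t$.

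Now let $t_1\in(0,T]$ be arbitrary. Choose a smooth $\bar U(x)$, with values in a fixed compact set of states and equal to $U_\pm$ near $\pm\infty$, such that $\|\bar U-U^R(t_1)\|_{L^2}\le\kappa$. By \eqref{div} and \eqref{field},
\[
\frac d{dt}\Big(\int\eta(U|\bar U)\,dx-F\Big)\le C_\kappa\int_{\operatorname{supp}\bar U'}(1+p+|u|+|S|)\,dx .
\]
The right side is equi-integrable in $t$, by \eqref{high} and \eqref{vanish}. Integrating from a time of convergence just before $t_1$, we get
\[
\limsup_{\nu\to0}\Big(\int\eta(U(t_1)|\bar U)\,dx-F(t_1)\Big)\le C\kappa^2 .
\]
By \eqref{var}, $F\le15K_e\int\eta(U|\bar U)\,dx+C_\kappa\lambda^2\sup\rho$. Here $15K_e<1$, and $\lambda^2\sup\rho\to0$ by \eqref{energy}. Thus the upper limit of $\int\eta(U(t_1)|U^R(t_1))\,dx+F(t_1)$ is $O(\kappa^2)$. Letting $\kappa\to0$ finishes the proof. \qed

\end{document}
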